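\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\newenvironment{pf}[1][Proof]{\par\medskip{\bf #1.} }{\hfill$\Box$\par\bigskip}
\numberwithin{equation}{section}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\mC}{\mathbb C}
\newcommand{\mT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A criterion for denseness of factorable matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
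It is proved that factorable matrix functions of size at least two on a connected compact abelian group are dense among the invertible ones if and only if the dual group has no subgroup isomorphic to $\mZ^3$. This holds for every order on the dual group and every admissible algebra, in particular for the Wiener algebra and for the algebra of continuous functions. Necessity is a theorem of Brudnyi, Rodman and Spitkovsky, who left open the groups of rank two. For non-archimedean orders their theorem is also strengthened: in the presence of $\mZ^3$, denseness fails already in the connected component of the identity.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a connected compact abelian group. Its dual $\Gamma$ is written additively and carries a fixed translation invariant linear order $\preceq$. We put $\Gamma_\pm=\{\gamma:\pm\gamma\succeq0\}$ and write $e_\gamma$ for the character $\gamma$ regarded as a function on $G$. The group $\Gamma$ is torsion free, and it contains no copy of $\mZ^3$ exactly when its {\em rank} $\dim_\mQ(\Gamma\otimes\mQ)$ is at most two. By H\"older's theorem, the order is archimedean exactly when $\Gamma$ is an ordered subgroup of $\mR$.

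Denote by $P(G)$ the algebra of finite sums $\sum a_\gamma e_\gamma$. The Bohr-Fourier spectrum of a scalar or matrix function $a$ is denoted by $\sigma(a)$, and the coefficient $a_0$ is called its {\em constant term}. Following \cite{BRS}, we call a unital Banach algebra $\cB\subseteq C(G)$ {\em admissible} if it contains $P(G)$ as a dense subset and is inverse closed in $C(G)$. The basic examples are $C(G)$ and the Wiener algebra $W(G)$ of absolutely convergent series. For any algebra of functions on $G$, a subscript $\pm$ indicates the subalgebra of elements with spectrum in $\Gamma_\pm$. We write $GL_n(\mathcal A)$ for the group of $n\times n$ matrices invertible over a ring $\mathcal A$, and $GL_n^0(\cB)$ for the connected component of $I$ in $GL_n(\cB)$.

A matrix function $A$ is {\em $\cB$-factorable} if
\begin{equation}\label{fact}
A=A_-\diag(e_{\kappa_1},\dots,e_{\kappa_n})A_+,\qquad A_\pm\in GL_n(\cB_\pm),\quad \kappa_j\in\Gamma .
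\end{equation}
The $\kappa_j$ are the {\em indices}, and the factorization is {\em canonical} when they all vanish. Let $GLF_n(\cB)$ be the set of $\cB$-factorable $n\times n$ matrix functions.

For $\Gamma=\mZ$, every element of $GL_n(W(G))$ is factorable, by the theorem of Gohberg and Krein \cite{GK}. For $\Gamma\subseteq\mR$, formula (\ref{fact}) is the almost periodic factorization, and invertibility no longer suffices. Karlovich and Spitkovsky found that for irrational $\alpha>0$ even
\begin{equation}\label{KS}
\begin{bmatrix}e_{1+\alpha}&0\\ e_{-1}+1+e_\alpha&e_{-1-\alpha}\end{bmatrix}
\end{equation}
is not factorable; see \cite{BKS} for this example and the surrounding theory.

It is then natural to ask whether $GLF_n(\cB)$ is at least dense in $GL_n(\cB)$. Brudnyi, Rodman and Spitkovsky showed that it is dense if $n=1$ or $\Gamma\subseteq\mQ$, and that it is not dense if $n\ge2$ and $\Gamma$ contains $\mZ^3$ \cite[Theorems 7.1, 2.2 and 2.1]{BRS}. Their obstruction is homotopic. Let $\cD_n(\cB)$ be the subgroup of $GL_n(\cB)$ formed by the connected components of the matrices $\diag(1,\dots,1,e_\gamma)$, $\gamma\in\Gamma$. It contains $GLF_n(\cB)$, while for $n\ge2$ and rank at least three, infinitely many components lie outside it. The groups of rank two are singled out in \cite[Section 2]{BRS} as an open case, and we are not aware of a later solution.

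Here we settle that case, and thereby obtain a criterion valid for all groups, orders and admissible algebras. We also show that in higher rank the obstruction of \cite{BRS} is not the only one.

\section{Description of results}

The principal result is the following criterion.

\begin{Tm}\label{main}
Let $\cB$ be an admissible algebra and let $n\ge2$. Whatever the order on $\Gamma$, the set $GLF_n(\cB)$ is dense in $GL_n(\cB)$ if and only if $\Gamma$ has no subgroup isomorphic to $\mZ^3$.
\end{Tm}

\begin{Cy}\label{canon}
If $\Gamma$ has rank at most two and $\cB$ is admissible, then the canonically $\cB$-factorable matrix functions are dense in $GL_n^0(\cB)$.
\end{Cy}

Both statements come from an exact factorization theorem on $\mT^2$. After a change of basis, every order on $\mZ^2$ takes one of two forms:
\begin{itemize}
\item[(L)] $(k,m)\succeq0$ means that $k>0$, or $k=0$ and $m\ge0$;
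\item[(A)] $(k,m)\succeq0$ means that $k+m\alpha\ge0$, for a fixed irrational $\alpha$.
\end{itemize}
In case (A) we identify $(k,m)$ with $k+m\alpha$. Write $e_{(k,m)}=z^kw^m$ and $R=P(\mT^2)=\mC[z^{\pm1},w^{\pm1}]$. Let $\cO$ be the algebra of series $\sum a_{km}z^kw^m$ such that $\sum|a_{km}|e^{\va(|k|+|m|)}<\infty$ for some $\va>0$, and define $\cO$-factorability by (\ref{fact}). For $\rho>0$ put
$$A^{(\rho)}(z,w)=A(z,\rho w).$$

\begin{Tm}\label{radii}
Let $A\in GL_n(R)$, that is, let $A$ be a Laurent polynomial matrix whose determinant is a nonzero monomial. In both cases {\rm (L)} and {\rm (A)}, the matrix function $A^{(\rho)}$ is $\cO$-factorable for all but finitely many $\rho>0$.
\end{Tm}

No arithmetic condition on $\alpha$ is needed. Example (\ref{KS}) shows that exceptional values of $\rho$ do occur. The idea of moving into the complex domain is borrowed from the theory of analytic quasi-periodic cocycles \cite{AJS}.

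The last two results concern what happens inside $\cD_n(\cB)$ in higher rank.

\begin{Tm}\label{nonarch}
Suppose that $\Gamma$ contains $\mZ^3$, the order is not archimedean, and $n\ge2$. Then there is a unitary valued $A_0\in GL_n^0(C(G))$ such that no $A$ with $\|A-A_0\|_\infty<1$ is $C(G)$-factorable. Consequently, for every admissible $\cB$, the component $GL_n^0(\cB)$ contains a nonempty open set disjoint from $GLF_n(\cB)$.
\end{Tm}

As in \cite{BRS}, a matrix function is {\em $\cB$-triangularizable} if it has the form $A_-TA_+$, with $A_\pm\in GL_n(\cB_\pm)$ and $T\in GL_n(\cB)$ upper triangular.

\begin{Tm}\label{triang}
If the order is archimedean and $\cB$ is admissible, then the closure in $GL_n(\cB)$ of the set of $\cB$-triangularizable matrix functions is exactly $\cD_n(\cB)$.
\end{Tm}

For archimedean groups of rank at least three we have not been able to decide whether ``triangularizable'' can be replaced here by ``factorable''. Theorem \ref{main} does not depend on that question.

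Section 3 collects three elementary lemmas. Theorem \ref{radii} is proved in Section 4 for the order (L) and in Sections 5--7 for the order (A). Theorem \ref{main} and Corollary \ref{canon} are deduced in Section 8. Section 9 contains the proofs of Theorems \ref{nonarch} and \ref{triang}.

\section{Polynomial and triangular matrix functions}

We use the following facts from \cite[Proposition 3.2]{BRS}. For admissible $\cB$, the components of $GL_n(\cB)$ are its intersections with the components of $GL_n(C(G))$, and the groups $GL_n(\cB_\pm)$ are connected.

\begin{La}\label{approx}
Let $\cB$ be admissible. Every element of $\cD_n(\cB)$ is a limit of matrix functions $e^uB$ with $u\in P(G)$ and $B\in GL_n(P(G))$. If $\Gamma$ has rank at most two, then $\cD_n(\cB)=GL_n(\cB)$.
\end{La}

\begin{pf}
The matrices $e^uB$ form a group, so their closure $\mathcal E$ in $GL_n(\cB)$ is a group. It contains $e^fI$ and the elementary matrices $I+fE_{ij}$, $i\ne j$, for all $f\in\cB$. By Gaussian elimination, a matrix close to $I$ is a product of elementary matrices and a matrix $\diag(e^{f_1},\dots,e^{f_n})$. The latter is $e^{(f_1+\dots+f_n)/n}$ times a diagonal matrix of determinant one, which is again a product of elementary matrices. Thus $\mathcal E$ contains a neighborhood of $I$, and hence $GL_n^0(\cB)$. It also contains every $\diag(1,\dots,1,e_\gamma)$, so it contains $\cD_n(\cB)$.

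Let the rank be at most two. Each component of $GL_n(\cB)$ contains a matrix over $P(G)$, which is the pullback of a map $A:\mT^k\to GL_n(\mC)$ with $k\le2$. Write $A=A_1\diag(1,\dots,1,\det A)$. The map $A_1$ is null-homotopic because $SL_n(\mC)$ is $2$-connected, and $\det A$ is homotopic to a character.
\end{pf}

For $\Gamma\subseteq\mR$ and a nonzero scalar or vector $f$ over $P(G)$, put
$$\ord f=\min\sigma(f),\qquad \deg f=\max\sigma(f).$$
Both are additive on products of scalars, so the units of $P(G)$ are the nonzero monomials.

\begin{La}\label{euclid}
Let $\Gamma\subseteq\mR$, and let $X\in P(G)^{n\times r}$ have a nonzero $r\times r$ minor. For either sign, $X=X_\pm T$, where $T\in GL_r(P(G))$ is upper triangular, $X_\pm\in P(G)_\pm^{n\times r}$, and the constant term of $X_\pm$ has rank $r$. If $X\in GL_n(P(G))$, then $X_\pm\in GL_n(P(G)_\pm)$.
\end{La}

\begin{pf}
By symmetry, take the sign $+$. Suppose that the columns $x_1,\dots,x_{k-1}$ already have order $0$ and linearly independent constant terms. If the coefficient of $x_k$ at $\gamma=\ord x_k$ is a linear combination of these terms, subtract from $x_k$ the same combination of the $e_\gamma x_i$. This raises $\ord x_k$ and preserves the $k\times k$ minors of $[x_1,\dots,x_k]$. So, as the step is repeated, $\ord x_k$ never exceeds the order of a fixed nonzero minor.

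The successive values of $\ord x_k$ lie in finitely many translates of a finitely generated subsemigroup of $[0,\infty)$. Such a set has finitely many points below any bound, so the process stops. Then divide $x_k$ by $e_{\ord x_k}$ and pass to the next column.

If $X\in GL_n(P(G))$, then $\det X_+$ is a monomial with nonzero constant term, hence a nonzero constant.
\end{pf}

The next observation goes back to \cite{GK} for $\Gamma=\mZ$.

\begin{La}\label{split}
Let $\Gamma=\mZ^2$. Suppose that $B$ and $C$ are $\cO$-factorable and that no index of $B$ exceeds any index of $C$. Then every matrix $\left[\begin{smallmatrix}B&F\\0&C\end{smallmatrix}\right]$ over $\cO$ is $\cO$-factorable, and its indices are those of $B$ together with those of $C$.
\end{La}

\begin{pf}
We may assume that $B=\diag(e_{\kappa_i})$ and $C=\diag(e_{\kappa'_j})$. Since $\kappa_i\preceq\kappa_j'$, we have $\cO=e_{\kappa_i}\cO_++e_{\kappa'_j}\cO_-$. Thus $F=BF_++F_-C$ with $F_\pm$ over $\cO_\pm$, and
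$$\begin{bmatrix}B&F\\0&C\end{bmatrix}=\begin{bmatrix}I&F_-\\0&I\end{bmatrix}\begin{bmatrix}B&0\\0&C\end{bmatrix}\begin{bmatrix}I&F_+\\0&I\end{bmatrix}$$
is the required factorization.
\end{pf}

\section{The lexicographic order}

\begin{pf}[Proof of Theorem \ref{radii} in case (L)]
The Birkhoff--Grothendieck theorem holds over any field $\mathbb F$ \cite{HM}. It says that each $A\in GL_n(\mathbb F[z^{\pm1}])$ can be written as $A_-DA_+$, where $A_+\in GL_n(\mathbb F[z])$, $A_-\in GL_n(\mathbb F[z^{-1}])$, and $D=\diag(z^{k_1},\dots,z^{k_n})$ with $k_1\le\dots\le k_n$.

Take $\mathbb F=\mC(w)$, and exclude the finitely many $\rho$ for which a coefficient of $A_\pm$ or $A_\pm^{-1}$ has a pole on $|w|=\rho$. After replacing $w$ by $\rho w$, all these coefficients lie in the ring $\mathcal Q\subset\cO$ of rational functions of $w$ without poles on $\mT$.

Let $X=A_-|_{z=\infty}$ and $Y=A_+|_{z=0}$. These belong to $GL_n(\mathcal Q)$. Moreover, $A_-X^{-1}\in GL_n(\cO_-)$ and $Y^{-1}A_+\in GL_n(\cO_+)$, so it remains to factor $XDY$. Row reduction over the Euclidean ring $\mC[w^{-1}]$ and column reduction over $\mC[w]$ give
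$$X=X_-T_1,\quad Y=T_2Y_+,\qquad X_-\in GL_n(\mC[w^{-1}]),\quad Y_+\in GL_n(\mC[w]),$$
with $T_1,T_2\in GL_n(\mathcal Q)$ upper triangular.

Grouping equal $k_j$, we see that $T_1DT_2$ is block upper triangular with diagonal blocks $z^kB_k(w)$, where $B_k$ is invertible over $\mathcal Q$ and $k$ strictly increases along the diagonal. Each $B_k$ has a classical Wiener--Hopf factorization with rational factors \cite{CG}. Hence $z^kB_k$ is $\cO$-factorable with indices of the form $(k,m)$. Repeated use of Lemma \ref{split} completes the proof.
\end{pf}

\section{Difference equations over an irrational rotation}

In Sections 5--7, $\Gamma=\mZ+\alpha\mZ\subset\mR$. A {\em cut} with endpoint $x\in\mR$ is one of the sets $\Gamma\cap[x,\infty)$ and $\Gamma\cap(x,\infty)$. Let $\Omega$ be the set of cuts $U$ with $0\notin U$ and $1\in U$. It is compact under pointwise convergence of indicator functions. For $U\in\Omega$, let $\gamma_m(U)$ be the largest element of $\mZ+m\alpha$ outside $U$. Then $SU=U-\gamma_1(U)$ defines a homeomorphism of $\Omega$, and
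$$S^mU=U-\gamma_m(U),\qquad m\in\mZ .$$

This is the Sturmian system. The endpoint map $\Omega\to\mR/\mZ$ is one-to-one off a countable set and turns $S$ into the rotation by $-\alpha$. Thus Lebesgue measure is an ergodic invariant measure on $\Omega$.

Say that two cuts lie in the same {\em cell of level $L$} if they have the same intersection with $\mZ+m\alpha$ for all $|m|\le L$. These cells correspond to the arcs into which the points $m\alpha$, $|m|\le L$, divide $\mR/\mZ$. The cells form a base of the topology, so every forward and every backward orbit is dense. A locally constant function $M$ on $\Omega$ is constant on the cells of some level $L_0$, and then $M\circ S^i$ is constant on the cells of level $L_0+|i|$.

\begin{Pn}\label{dyn}
Let $\Phi_0,\Phi_1:\Omega\to\mC^{d\times d}$ be locally constant. Suppose that for no $U\in\Omega$ does the system
\begin{equation}\label{sys}
\Phi_1(S^mU)x_{m+1}=\Phi_0(S^mU)x_m,\qquad m\in\mZ,
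\end{equation}
have a nonzero finitely supported solution. Then there is a finite set $Z\subset(0,\infty)$ such that, for all $\rho\in(0,\infty)\setminus Z$ and all $U\in\Omega$, no nonzero solution satisfies $\sup_m\rho^m|x_m|<\infty$.
\end{Pn}

The matrices $\Phi_0,\Phi_1$ may be singular, and Step 1 below deals with this. Steps 2 and 3 are a version, in arbitrary dimension, of the uniformity theorem of Damanik and Lenz for $SL_2(\mR)$ cocycles \cite{DL}. They rest on the same recurrence property, known as Boshernitzan's condition.

\begin{pf}
{\em Step 1: an invertible system.} Let $V=\mC^d$ and
$$\cR(U)=\{(x,y)\in V\oplus V:\Phi_1(U)y=\Phi_0(U)x\},$$
so that $\dim\cR(U)\ge d$. For $(x,y)\in\cR(U)$ we call $y$ a successor of $x$, and $x$ a predecessor of $y$. Let $V^-_l(U)$ be the space of vectors $x_0$ that occur in a solution $x_{-l},\dots,x_0$ of (\ref{sys}) on $[-l,0]$ with $x_{-l}=0$. Define $V_l^+(U)$ likewise, using solutions on $[0,l]$ with $x_l=0$. These spaces are locally constant in $U$ and increase with $l$. Denote their unions by $V^\pm(U)$. By hypothesis, $V^-(U)\cap V^+(U)=0$.

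The second projection maps $\cR(U)\cap(V^-(U)\oplus V)$ onto $V^-(SU)$. It is injective there, because a predecessor of $0$ lies in $V^+(U)$. Therefore
\begin{equation}\label{dim}
\dim V^-(SU)=\dim\bigl(\cR(U)\cap(V^-(U)\oplus V)\bigr)\ge\dim V^-(U).
\end{equation}
The set where $\dim V^-$ is maximal is open, and it is forward invariant by (\ref{dim}). Every backward orbit meets it, so it is all of $\Omega$. By compactness, $V^-=V^-_l$ on $\Omega$ for a single $l$. Symmetrically, $V^+$ has constant dimension, and we may assume that $V^+=V^+_l$.

Each vector of $V^-(SU)$ has exactly one predecessor in $V^-(U)$, and $l$ such backward steps lead to $0$. Hence:
\begin{equation}\label{nil}
\mbox{a solution with $x_m\in V^-(S^mU)$ for all $m$ is zero.}
\end{equation}

Equality in (\ref{dim}) forces $\cR(U)+(V^-(U)\oplus V)=V\oplus V$. So every class in $V/V^-(U)$ contains a vector that has a successor. Successors of vectors in $V^-(U)$ lie in $V^-(SU)$, and therefore $\cR(U)$ induces a linear map
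\begin{equation}\label{quot}
V/V^-(U)\longrightarrow V/V^-(SU).
\end{equation}
Put $V^0=V^-+V^+$. Every vector in $V^+(U)$ has a successor in $V^+(SU)$, so (\ref{quot}) descends to a map $M(U):V/V^0(U)\to V/V^0(SU)$. By symmetry, $\cR(U)$ also induces a map in the opposite direction, which is the inverse of $M(U)$.

If a solution has $x_m\in V^0(S^mU)$ for all $m$, then $l$ applications of (\ref{quot}) give $x_{m+l}\in V^-(S^{m+l}U)$, and the solution is zero by (\ref{nil}). Now identify $V/V^0(U)$ isometrically with $\mC^s$, in a locally constant way. Then $M:\Omega\to GL_s(\mC)$ is locally constant, and each nonzero solution of (\ref{sys}) gives a nonzero solution of
\begin{equation}\label{coc}
y_{m+1}=M(S^mU)y_m
\end{equation}
with $|y_m|\le|x_m|$. If $s=0$, there is nothing more to prove.

\smallskip
{\em Step 2: typical points.} Put $M_j(U)=M(S^{j-1}U)\cdots M(U)$. By Oseledets' theorem \cite{Os}, there are real numbers $\chi_1,\dots,\chi_s$ such that, for almost every $U'$, some basis $v_1,\dots,v_s$ of $\mC^s$ satisfies
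$$\frac1j\log|M_j(U')v_i|\to\chi_i,\qquad \frac1j\log|\det M_j(U')|\to\sum_i\chi_i\qquad(j\to+\infty).$$
Call such a point $U'$ regular. Let $Z=\{e^{-\chi_1},\dots,e^{-\chi_s}\}$ and $\rho\notin Z$. After replacing $M$ by $\rho M$, we have $\delta:=\min|\chi_i|>0$, and we must show that (\ref{coc}) has no nonzero bounded solution.

Let $U'$ be regular, and let $C_j$ be the matrix with columns $e^{-j\chi_i}M_j(U')v_i$. The norms of its columns and the modulus of its determinant are $e^{o(j)}$, so $\|C_j^{\pm1}\|\le e^{o(j)}$ by Cramer's rule. If $(y'_j)$ solves (\ref{coc}) at $U'$, then the $i$th coordinate of $C_j^{-1}y_j'$ is a constant multiple of $e^{j\chi_i}$. It follows that for each $\va>0$ there is a constant $c$, independent of the solution, such that
\begin{equation}\label{three}
|y'_j|\le c\,e^{\va(j+L)-\delta L}\bigl(|y'_{j-L}|+|y'_{j+L}|\bigr),\qquad 0\le L\le j .
\end{equation}

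\smallskip
{\em Step 3: all points.} Suppose that $(y_m)$ is a bounded solution of (\ref{coc}) at some $U$. Let $q$ run through the denominators of the continued fraction convergents of $\alpha$, so that ${\rm dist}(m\alpha,\mZ)>1/(2q)$ for $0<|m|<q$. Put $L=\lfloor q/4\rfloor$, and let $M$ be constant on the cells of level $L_0$.

For large $q$ we have $2(L+L_0)<q$, so the cell of level $L+L_0$ containing $U$ contains an open arc $J_q$ of length $1/(2q)$. The sets $S^{-j}J_q$, $q\le j<2q$, are disjoint, and their union has measure $1/2$. The points that belong to infinitely many of these unions form a set of measure at least $1/2$. Choose a regular point $U'$ in it.

For infinitely many $q$ there is then $j\in[q,2q)$ with $M(S^{j+i}U')=M(S^iU)$ for $|i|\le L$. Apply (\ref{three}) to the solution at $U'$ with $y'_j=y_0$. This gives
$$|y_0|\le 2c\,e^{3\va q-\delta L}\sup_m|y_m| .$$
Taking $\va<\delta/12$ and letting $q\to\infty$, we obtain $y_0=0$. So the solution is zero.
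\end{pf}

\section{Semistable matrix functions}

For $A\in GL_n(R)$ put $\mu(A)=\frac1n\deg\det A\in\mR$. We call $A$ {\em semistable} if
\begin{equation}\label{ss}
\deg(A\phi)-\ord\phi\ge\mu(A)\qquad\mbox{for all nonzero }\phi\in R^n .
\end{equation}

\begin{Pn}\label{semi}
If $A$ is semistable, then $\mu(A)\in\Gamma$. Moreover, for all but finitely many $\rho$, the matrix $A^{(\rho)}$ is $\cO$-factorable with all indices equal to $\mu(A)$.
\end{Pn}

\begin{pf}
Neither the hypothesis nor the conclusion is affected if $A$ is multiplied by a character, or on the left by an element of $GL_n(R_-)$. By Lemma \ref{euclid} we may therefore assume that $A=[a_{ij}]$ is upper triangular, that $a_{ii}=c_ie_{\lambda_i}$ with $c_i\ne0$, and that $\mu:=\mu(A)=\frac1n\sum\lambda_i$ lies in $[0,1)$. Choose positive integers $h_n,\dots,h_1$, in this order, so that
\begin{equation}\label{hi}
h_i+\lambda_i>1,\qquad h_i+\lambda_i\ge h_j+\deg a_{ij}\quad(j>i,\ a_{ij}\ne0).
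\end{equation}
Put $h=\sum h_i$.

\smallskip
{\em Step 1: $\mu\in\Gamma$.} For $\beta\ge0$, let $\nu_N(x,\beta)$ be the number of points $k+m\alpha\in[x,x+\beta)$ with $0\le m<N$. In terms of the $1$-periodic function $\theta(x)=\lceil x\rceil-x$,
$$\nu_N(x,\beta)-N\beta=\sum_{m=0}^{N-1}f_\beta(x-m\alpha),\qquad f_\beta(x)=\theta(x+\beta)-\theta(x).$$
If $\beta\in\Gamma$, the sum telescopes, so $\nu_N(x,\beta)=N\beta+O(1)$. Here and below, $O(1)$ is uniform in $x$ and $N$.

Consider the vectors $\phi\in R^n$ that involve only the powers $w^0,\dots,w^{N-1}$ and satisfy $\sigma(\phi_i)\subset[x,x+h_i)$ for all $i$. They form a space of dimension $Nh$. By (\ref{hi}), the spectrum of $(A\phi)_i$ lies below $x+h_i+\lambda_i$. If it avoids $[x+\mu,x+h_i+\lambda_i)$ for every $i$, then $\phi=0$ by (\ref{ss}). Counting these linear conditions, we get
$$Nh\le\sum_i\bigl(\nu_N(x,h_i+\lambda_i)-\nu_N(x,\mu)\bigr)+O(1)=Nh+n\bigl(N\mu-\nu_N(x,\mu)\bigr)+O(1).$$
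Thus $g(x)=\sup_{N\ge0}\,(\nu_N(x,\mu)-N\mu)$ is a bounded measurable $1$-periodic function.

We conclude as in the ergodic proof \cite{Pe} of Kesten's theorem on bounded remainder intervals \cite{Ke}. We have $g(x)\ge f_\mu(x)+g(x-\alpha)$, and $f_\mu$ has mean zero, so equality holds almost everywhere. Since $f_\mu+\mu$ is integer valued, the function $u=e^{2\pi ig}$ satisfies $u(x)=e^{-2\pi i\mu}u(x-\alpha)$ almost everywhere. Some Fourier coefficient $\widehat u(p)$ is nonzero, and then $\mu+p\alpha\in\mZ$.

From now on we replace $A$ by $e_{-\mu}A$ and choose the $h_i$ anew. So $\mu=0$, and $\det A$ is a nonzero constant.

\smallskip
{\em Step 2: the homogeneous problem.} For a cut $U$, consider formal series $\psi=\sum_{\gamma\in\Gamma}\psi(\gamma)e_\gamma$, with $\psi(\gamma)\in\mC^n$, such that
\begin{equation}\label{hom}
\sigma(\psi)\subseteq U,\qquad\sigma(A\psi)\cap U=\emptyset .
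\end{equation}
We claim that, for $\rho$ outside a finite set independent of $U$, this problem with $A^{(\rho)}$ in place of $A$ has no nonzero solution with bounded coefficients. After an integer translation we may assume that $U\in\Omega$. For $a\le b$ in $\Gamma$, put $U[a,b)=(U+a)\setminus(U+b)$.

Suppose that the component $\psi_j$ vanishes on $U+h_j$ for all $j>i$. By (\ref{hi}), the coefficients of $(A\psi)_i$ on $U+h_i+\lambda_i$ are those of $c_ie_{\lambda_i}\psi_i$. They vanish if and only if $\psi_i$ vanishes on $U+h_i$. By descending induction on $i$, problem (\ref{hom}) is therefore equivalent to
\begin{equation}\label{strip}
\sigma(\psi_i)\subseteq U[0,h_i),\qquad (A\psi)_i=0\ \mbox{ on }\ U[0,h_i+\lambda_i),\qquad i=1,\dots,n .
\end{equation}

Write $\gamma_m=\gamma_m(U)$. The unknowns in (\ref{strip}) are the coordinates of the vectors
$$u_m=\bigl(\psi_i(\gamma_m+k)\bigr)_{1\le i\le n,\ 1\le k\le h_i}\in\mC^h,\qquad m\in\mZ .$$
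To group the equations in the same way, put $s_i=\sum_{j<i}(h_j+\lambda_j)\in\Gamma$. Since $\sum\lambda_j=0$, the sets $U[s_i,s_{i+1})$ partition
$$U[0,h)=\{\gamma_m+k:\ m\in\mZ,\ 1\le k\le h\}.$$
Attach the label $\gamma\in U[s_i,s_{i+1})$ to the equation $(A\psi)_i(\gamma-s_i)=0$. In the equation labelled $\gamma_m+k$, the unknown $\psi_j(\gamma_{m+p}+k')$ is multiplied by the coefficient of $a_{ij}$ at $k-k'-s_i-\gamma_p(S^mU)$. Here $i$ is determined by $k\in(S^mU)[s_i,s_{i+1})$. Hence (\ref{strip}) takes the form
$$\sum_{|p|\le b}\Theta_p(S^mU)u_{m+p}=0,\qquad m\in\mZ,$$
with a fixed $b\ge1$ and locally constant $\Theta_p:\Omega\to\mC^{h\times h}$.

In the variables $x_m=(u_{m-b},\dots,u_{m+b-1})$ this is a system (\ref{sys}) with $d=2bh$. A nonzero finitely supported solution would give $\psi\in R^n$ with $\deg(A\psi)<\ord\psi$, contrary to (\ref{ss}). The solutions for $A^{(\rho)}$ are obtained from those for $A$ by replacing $u_m$ with $\rho^mu_m$. The claim now follows from Proposition \ref{dyn}.

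\smallskip
{\em Step 3: the factorization.} Fix $\rho$ outside the finite set of Step 2, and write $A$ for $A^{(\rho)}$. Let $\Pi_\pm$ denote truncation of a series to $\Gamma_\pm$. We show that the Toeplitz operator $T\psi=\Pi_+(A\psi)$ on $\ell^\infty(\Gamma_+)^n$ is bounded below.

Otherwise there are unit vectors $\psi^j$ with $T\psi^j\to0$, and points $\beta_j\in\Gamma_+$ with $|\psi^j(\beta_j)|\ge1/2$. Along a subsequence, $e_{-\beta_j}\psi^j$ converges coefficientwise to a bounded $\psi\ne0$, and $\Gamma_+-\beta_j$ converges to a set $U$ that is either a cut or $\Gamma$. The limit satisfies (\ref{hom}). For a cut this contradicts Step 2. For $U=\Gamma$ it contradicts the invertibility of $A$ over $R$.

Pair a row $y$ with a column $\psi$ by taking the constant term of $y\psi$. Then $T$ is the adjoint of the operator $T'y=\Pi_-(yA)$ on rows over $\ell^1(\Gamma_-)$, so $T'$ is surjective. Let $J_\va$ multiply the coefficient at $k+m\alpha$ by $e^{\va(|k|+|m|)}$. As $\sigma(A)$ is finite, $J_\va T'J_\va^{-1}\to T'$ in norm when $\va\to0$. So this operator is surjective for some $\va>0$.

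Consequently there is $Y\in\cO_-^{n\times n}$ with $\Pi_-(YA)=I$. In other words, $X=YA$ belongs to $\cO_+^{n\times n}$ and has constant term $I$. The function $\det X=\det Y\det A$ lies in $\cO_+\cap\cO_-=\mC$, so it equals its constant term $1$. Thus $X\in GL_n(\cO_+)$, $Y\in GL_n(\cO_-)$, and $A=Y^{-1}X$ is a canonical factorization.
\end{pf}

\section{Reduction to the semistable case}

We now split off semistable blocks by the method of Harder and Narasimhan \cite{HN}. (For $\Gamma=\mQ$, a relation between their filtrations and factorization is discussed in \cite{Ve}.) Subspaces will be measured by a height. The first lemma below is the analogue of a known inequality for heights over number fields \cite{SV}.

Let $K=\mC(z,w)$. Let $p$ run through representatives of the irreducible elements of the factorial ring $R$, and let $m_p(f)$ be the multiplicity of $p$ in $f$. For nonzero $f\in R$ put
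$$\ell_0(f)=-\ord f,\qquad\ell_\infty(f)=\deg f,\qquad\ell_p(f)=-(\deg p-\ord p)\,m_p(f).$$
The letter $v$ will stand for $0$, $\infty$ or one of the $p$. Each $\ell_v$ extends to the logarithm of a non-archimedean absolute value on $K$, with valuation ring $K_v=\{f:\ell_v(f)\le0\}$. Factoring $f$ into irreducibles shows that
\begin{equation}\label{prod}
\sum_v\ell_v(f)=0,\qquad f\in K\setminus\{0\}.
\end{equation}

For a matrix $Q$ over $K$ with independent columns, let $\ell_v(Q)$ be the largest value of $\ell_v$ on its maximal minors. By the Cauchy--Binet formula, this is unchanged when $Q$ is multiplied on the left by a matrix invertible over $K_v$. Given $A\in GL_n(R)$ and a subspace $F\subseteq K^n$ with basis matrix $Q$, define
$$\hgt_A(F)=\ell_\infty(AQ)+\sum_{v\ne\infty}\ell_v(Q),\qquad\hgt_A(0)=0 .$$
By (\ref{prod}) this does not depend on the basis. Also,
\begin{equation}\label{line}
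\hgt_A(K^n)=n\mu(A),\qquad\hgt_A(K\phi)\le\deg(A\phi)-\ord\phi\quad(0\ne\phi\in R^n).
\end{equation}
The {\em slope} of a nonzero subspace $F$ is $\mu_A(F)=\hgt_A(F)/\dim F$.

\begin{La}\label{slope}
For all subspaces $F,H\subseteq K^n$,
$$\hgt_A(F+H)+\hgt_A(F\cap H)\le\hgt_A(F)+\hgt_A(H).$$
The slope attains a minimum $\mu_{\min}(A)$ on the nonzero subspaces of $K^n$.
\end{La}

\begin{pf}
Take basis matrices $Q_0$, $[Q_0,Q_1]$ and $[Q_0,Q_2]$ of $F\cap H$, $F$ and $H$. Row reduction over the valuation ring $K_v$ brings $Q_0$ to a form with a square block on top and zeros below. Let $Q_1',Q_2'$ be the lower blocks of $Q_1,Q_2$ after this reduction. The inequality
$$\ell_v([Q_0,Q_1,Q_2])+\ell_v(Q_0)\le\ell_v([Q_0,Q_1])+\ell_v([Q_0,Q_2])$$
then becomes $\ell_v([Q_1',Q_2'])\le\ell_v(Q_1')+\ell_v(Q_2')$, which follows from the Laplace expansion. Sum over $v$, using $AQ_i$ in place of $Q_i$ for $v=\infty$.

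Next we show, by induction on $\dim E$, that the slope attains a minimum on the nonzero subspaces of any nonzero $E\subseteq K^n$. Suppose that $E$ itself is not a minimizer. Take $F\subset E$ of maximal dimension with $\mu_A(F)<\mu_A(E)$, and let $\mu_0$ be the minimal slope inside $F$. For $H\subseteq E$ not contained in $F$, we have $\mu_A(F+H)\ge\mu_A(E)>\mu_A(F)\ge\mu_0$. Hence
\begin{align*}
\hgt_A(H)&\ge\hgt_A(F\cap H)+\hgt_A(F+H)-\hgt_A(F)\\
&\ge\mu_0\dim(F\cap H)+\mu_A(F)\bigl(\dim(F+H)-\dim F\bigr)\ge\mu_0\dim H .
\end{align*}
So $\mu_0$ is also the minimum inside $E$.
\end{pf}

\begin{La}\label{bezout}
Let $f_1,\dots,f_s\in R_\pm$ have no common irreducible factor in $R$, and let one of them have a nonzero constant term. Then, for all but finitely many $\rho$, the functions $f_j^{(\rho)}$ generate the unit ideal of $\cO_\pm$.
\end{La}

\begin{pf}
The substitution $(z,w)\mapsto(z^{-1},w^{-1})$ lets us treat the sign $+$ only. Being coprime, the $f_j$ have finitely many common zeros $\zeta=(\zeta_1,\zeta_2)$ in $(\mC\setminus\{0\})^2$. Exclude the values $\rho=|\zeta_2||\zeta_1|^{-\alpha}$.

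For each $\zeta$, the linear forms $k+m\alpha$ and $k\log|\zeta_1|+m\log(|\zeta_2|/\rho)$ are then independent, so both are positive at some integer point $(k,m)$. The element
$$g_\zeta=1-(z/\zeta_1)^k(w/\zeta_2)^m\in R_+$$
vanishes at $\zeta$, and $g_\zeta^{(\rho)}$ is inverted in $\cO_+$ by a geometric series. By the Nullstellensatz, some product $g$ of powers of the $g_\zeta$ lies in $\sum f_jR$. Hence $e_\lambda g$ lies in $\mathcal I=\sum f_jR_+$ for some $\lambda\in\Gamma_+$.

The ideal $\mathcal I$ also contains an element $1-f$ with $\sigma(f)\subset(0,\infty)$. For large $N$ we have $f^N\in e_\lambda R_+$, so $g=(1-f^N)g+f^Ng\in\mathcal I$. Since $g^{(\rho)}$ is invertible in $\cO_+$, the lemma follows.
\end{pf}

\begin{La}\label{reduce}
Let $A\in GL_n(R)$, and let $F\subset K^n$ be a subspace of dimension $r$, where $0<r<n$. There exist $B\in GL_r(R)$ and $C\in GL_{n-r}(R)$ with the following properties.
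\begin{itemize}
\item[{\rm (1)}] For all but finitely many $\rho$, there are $M_\pm\in GL_n(\cO_\pm)$ with
$$M_-^{-1}A^{(\rho)}M_+=\begin{bmatrix}B^{(\rho)}&*\\0&C^{(\rho)}\end{bmatrix}.$$
\item[{\rm (2)}] Under suitable identifications $F=K^r$ and $K^n/F=K^{n-r}$, we have $\hgt_B(H)=\hgt_A(H)$ for $H\subseteq F$, and $\hgt_C(H/F)=\hgt_A(H)-\hgt_A(F)$ for $H\supseteq F$.
\end{itemize}
\end{La}

\begin{pf}
The module $F\cap R^n$ is the kernel of a matrix over $R$. It is projective because $R$ has global dimension two. It is then free, by Swan's theorem that finitely generated projective modules over a Laurent polynomial ring over a field are free \cite{Sw}. Let the columns of $X\in R^{n\times r}$ be a basis.

The maximal minors of $X$ are coprime. Indeed, if an irreducible $p$ divided all of them, there would be $\xi\in R^r\setminus pR^r$ with $X\xi/p\in F\cap R^n$, which is impossible for a basis. In the same way, the rows over $R$ that annihilate $F$ have a basis $Y\in R^{(n-r)\times n}$ with coprime maximal minors.

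Apply Lemma \ref{euclid} to $X$ and $AX$, and to the transposes of $Y$ and $YA^{-1}$:
$$X=X_+T_1,\qquad AX=X_-T_2,\qquad Y=T_3Y_+,\qquad YA^{-1}=T_4Y_- .$$
The $T_i$ are invertible over $R$. The matrices $X_\pm,Y_\pm$ have entries in $R_\pm$, constant terms of full rank, and maximal minors that are coprime in $R$. With $B=T_2T_1^{-1}$ and $C=T_4^{-1}T_3$,
\begin{equation}\label{rel}
AX_+=X_-B,\qquad Y_-A=CY_+,\qquad Y_\pm X_\pm=0 .
\end{equation}

We use the following remark, valid over any commutative ring. Let $X',Y'$ have the sizes of $X,Y$, let $Y'X'=0$, and let the maximal minors of each generate the unit ideal. Then there is an invertible matrix $M$ with
\begin{equation}\label{compl}
M^{-1}X'=\begin{bmatrix}I\\0\end{bmatrix},\qquad Y'M=\begin{bmatrix}0&I\end{bmatrix}.
\end{equation}
Indeed, by Cramer's rule $X'$ has a left inverse $X''$ and $Y'$ has a right inverse $Y''$. Take $M=[X',Y'']$, and note that $\left[\begin{smallmatrix}X''\\Y'\end{smallmatrix}\right]M$ is unitriangular.

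By Lemma \ref{bezout}, the remark applies to $X_\pm^{(\rho)},Y_\pm^{(\rho)}$ over $\cO_\pm$ for all but finitely many $\rho$. Together with (\ref{rel}), this proves (1).

The remark also applies to $X_+,Y_+$ over $K_v$ for $v\ne\infty$, and to $X_-,Y_-$ over $K_\infty$, because in each case some maximal minor of each matrix is a unit. With this choice of signs, (\ref{compl}) gives
$$\ell_v(X_\pm Q)=\ell_v(Q),\qquad\ell_v([X_\pm,Q'])=\ell_v(Y_\pm Q'),$$
whenever $Q$ and $[X_\pm,Q']$ have independent columns. In particular, by (\ref{rel}),
$$\ell_\infty(AX_+Q)=\ell_\infty(BQ),\qquad\ell_\infty(A[X_+,Q'])=\deg\det B+\ell_\infty(CY_+Q').$$
Identify $K^r$ with $F$ by $X_+$, identify $K^n/F$ with $K^{n-r}$ by $Y_+$, and sum over $v$. This gives the first formula in (2). In particular $\hgt_A(F)=\deg\det B$, and the second formula follows as well.
\end{pf}

\begin{pf}[Proof of Theorem \ref{radii} in case (A)]
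We prove by induction on $n$ that, for all but finitely many $\rho$, the matrix $A^{(\rho)}$ is $\cO$-factorable with all indices at least $\mu:=\mu_{\min}(A)$.

If $K^n$ has slope $\mu$, as is always the case for $n=1$, then $A$ is semistable by (\ref{line}), and Proposition \ref{semi} applies.

Otherwise, apply Lemma \ref{reduce} to a subspace $F$ of slope $\mu$. By part (2), $\mu(B)=\mu_{\min}(B)=\mu$ and $\mu_{\min}(C)\ge\mu$. So $B$ is semistable. For all but finitely many $\rho$, the matrix $B^{(\rho)}$ is $\cO$-factorable with all indices equal to $\mu$, by Proposition \ref{semi}, and $C^{(\rho)}$ is $\cO$-factorable with indices at least $\mu$, by induction. Part (1) of Lemma \ref{reduce} and Lemma \ref{split} complete the induction.
\end{pf}

\section{Denseness of factorable matrix functions}

\begin{pf}[Proof of Theorem \ref{main}]
The cases of rank at least three and of rank at most one are \cite[Theorems 2.1 and 2.2]{BRS}. Let $\Gamma$ have rank two. By Lemma \ref{approx} it suffices to approximate $e^uB$, where $u\in P(G)$ and $B\in GL_n(P(G))$. The spectra of $B$ and $B^{-1}$ lie in a subgroup isomorphic to $\mZ^2$. Choose its basic characters $z,w$ so that the induced order is (L) or (A). Then $B\in GL_n(R)$.

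Since $\cB$ is inverse closed, $z^{\pm1}$ and $w^{\pm1}$ have spectral radius one in $\cB$. Thus $\|z^kw^m\|_\cB\le c_\va e^{\va(|k|+|m|)}$ for every $\va>0$, and so $\cO_\pm\subseteq\cB_\pm$. By Theorem \ref{radii}, $B^{(\rho)}$ is $\cB$-factorable for all $\rho\ne1$ sufficiently close to $1$. So is $e^uB^{(\rho)}=e^{u_-}B^{(\rho)}e^{u_+}$, where $u=u_-+u_+$ with $u_\pm\in P(G)_\pm$. Finally, $e^uB^{(\rho)}\to e^uB$ as $\rho\to1$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{canon}]
By Theorem \ref{main} (or \cite[Theorem 7.1]{BRS} if $n=1$), it suffices to approximate a factorable $A\in GL_n^0(\cB)$. Its indices have sum zero, because the groups $GL_n(\cB_\pm)$ are connected and a nontrivial character has no continuous logarithm \cite[Proposition 7.3]{BRS}. We may assume that $A$ is the diagonal factor in (\ref{fact}).

We use induction on the number of nonzero indices, and the perturbation of Gohberg and Krein. If the indices are not all zero, two of them satisfy $a\succ0\succ b$. For $\va>0$,
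$$\begin{bmatrix}e_a&\va\\0&e_b\end{bmatrix}=\begin{bmatrix}1&0\\\va^{-1}e_b&1\end{bmatrix}\begin{bmatrix}1&0\\0&e_{a+b}\end{bmatrix}\begin{bmatrix}e_a&\va\\-\va^{-1}&0\end{bmatrix}$$
is a factorization. Thus $A$ is a limit of factorable matrix functions that have fewer nonzero indices, still with sum zero.
\end{pf}

\section{Groups of higher rank}

We write $\re X>0$ if $X+X^*$ is positive definite. Such matrices are invertible and form a convex set, which is stable under inversion and under congruence by invertible matrices.

\begin{pf}[Proof of Theorem \ref{nonarch}]
The idea is to place the obstruction of \cite{BRS} and its mirror image in two regions of $G$, in such a way that a factorization cannot cancel one against the other.

Since the order is not archimedean, $\Gamma$ has a convex subgroup $\Delta$ different from $0$ and $\Gamma$. The quotient $\Gamma/\Delta$ is torsion free. Choose independent $\beta_1,\beta_2,\beta_3\in\Gamma$ with $\beta_1\notin\Delta$ and $\beta_3\in\Delta$, and put $z_j=e_{\beta_j}$. Let $\Xi:\mT^3\to SU_2\subset GL_n(\mC)$ be a map of degree one that equals $I$ wherever the third coordinate has imaginary part at most $1/2$. Writing $z_3=e^{i\vartheta}$ with $|\vartheta|\le\pi$, define
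$$A_0=\Xi(z_1,z_2,e^{i|\vartheta|}).$$
The functions $\Xi(z_1,z_2,e^{it|\vartheta|})$, $0\le t\le1$, connect $I$ to $A_0$.

Suppose that $A=A_-DA_+$ is a $C(G)$-factorization with $\|A-A_0\|_\infty<1$. Approximating $A_\pm$ and $A_\pm^{-1}$ by matrices over $P(G)_\pm$ and using Neumann series, we may assume that all factors and their inverses have spectra in a finitely generated subgroup containing the $\beta_j$. Replace $\Gamma$ by this subgroup, and $\Delta$ by its intersection with it. Now $G$ is a torus. Let $H\subset G$ be the annihilator of $\Delta$. The set $\Sigma=\{z_3=\pm1\}$ is $H$-invariant. On $\Sigma$ we have $A_0=I$, and hence $\re A>0$.

\smallskip
{\em The indices lie in $\Delta$.} Put $N=(A_+^{-1})^*A_-\in GL_n(C(G)_-)$. The matrix $ND=(A_+^{-1})^*AA_+^{-1}$ has positive real part on $\Sigma$. So its diagonal entry $N_{jj}e_{\kappa_j}$ has nonzero averages over the cosets of $H$ in $\Sigma$, and the spectrum of this entry meets $\Delta$. Therefore $\kappa_j$ is bounded below by an element of $\Delta$. The same argument for $(ND)^{-1}$ bounds $\kappa_j$ above. By convexity, $\kappa_j\in\Delta$.

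\smallskip
{\em A deformation of $A$.} Let $\Gamma=\Delta_0\supset\dots\supset\Delta_k=\Delta$ be a maximal chain of convex subgroups. By H\"older's theorem there are monotone homomorphisms $\tau_i:\Delta_{i-1}\to\mR$ with kernels $\Delta_i$. For $0\le t\le1$ define, with $0^0=1$,
$$\Psi_{i,t}e_\gamma=t^{|\tau_i(\gamma)|}e_\gamma\quad(\gamma\in\Delta_{i-1}),\qquad\Psi_{i,t}e_\gamma=0\quad(\gamma\notin\Delta_{i-1}).$$
This multiplier is positive definite and equals $1$ on $\Delta$, so $\Psi_{i,t}$ is convolution with a probability measure on $H$. By convexity of $\Delta_{i-1}$, the operator is multiplicative on $C(G)_+$ and on $C(G)_-$. Since $\Psi_{i,0}=\Psi_{i+1,1}$, these operators form a strongly continuous path from the identity to averaging over $H$.

For any $\Psi$ on this path,
$$\Psi(A_-)D\,\Psi(A_+)=\Psi(A_+)^*\,\Psi(ND)\,\Psi(A_+).$$
The left side is invertible on $G$, and the right side has positive real part on $\Sigma$. Starting with the segment from $A_0$ to $A$, we thus obtain a path $F_t$ in $GL_n(C(G))$ from $A_0$ to an $H$-invariant function, with $\re F_t>0$ on $\Sigma$ throughout.

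\smallskip
{\em Removing the mirror image.} By compactness there is $\eta\in(0,1/2)$ such that $\re F_t>0$ wherever $|\im z_3|\le\eta$, for all $t$. Take a continuous function $\chi:\mR\to[0,1]$ equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-\eta]$. The functions
$$\chi(\im z_3)F_t+\bigl(1-\chi(\im z_3)\bigr)I$$
are invertible. They give a homotopy from $\Xi(z_1,z_2,z_3)$ to a map that factors through $G/H$.

Choose a class in $H^3(GL_n(\mC);\mQ)$ that restricts to the fundamental cohomology class of $SU_2$. Its pullback under $\Xi(z_1,z_2,z_3)$ is
$$\pm\beta_1\wedge\beta_2\wedge\beta_3\in\Lambda^3(\Gamma\otimes\mQ)=H^3(G;\mQ).$$
Classes coming from $G/H$ lie in $\Lambda^3(\Delta\otimes\mQ)$. This one does not, since $\beta_1\notin\Delta\otimes\mQ$. The contradiction proves the first assertion.

The open unit ball around the unitary valued function $A_0$ lies in $GL_n^0(C(G))$. Its intersection with $\cB^{n\times n}$ is the required open subset of $GL_n^0(\cB)$.
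\end{pf}

\begin{pf}[Proof of Theorem \ref{triang}]
The triangularizable matrix functions lie in the closed subgroup $\cD_n(\cB)$, as shown in the proof of \cite[Theorem 8.1]{BRS}. Conversely, by Lemma \ref{approx} every element of $\cD_n(\cB)$ is a limit of matrices $e^uB$ with $B\in GL_n(P(G))$. By Lemma \ref{euclid}, $B=B_-T$ with $B_-\in GL_n(P(G)_-)$ and $T$ upper triangular. Hence $e^uB=B_-(e^uT)$ is $\cB$-triangularizable.
\end{pf}

\end{document}
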